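\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,theorem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theorembodyfont{\itshape}
\theoremheaderfont{\scshape}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]

\newcommand{\nc}{\newcommand}
\nc{\proof}{\noindent{\scshape Proof.\ }}
\nc{\eproof}{{\hfill\rule{0.5em}{0.5em}\medskip}}
\nc{\be}{\begin{equation}}
\nc{\ee}{\end{equation}}
\nc{\pa}{\mathsf{a}}
\nc{\pb}{\mathsf{b}}
\nc{\pc}{\mathsf{c}}
\nc{\eptl}{\mathsf{\mathcal EPTL}}
\nc{\repB}{\mathsf{B}}
\nc{\repM}{\mathsf{M}}
\nc{\repQ}{\mathsf{Q}}
\nc{\repR}{\mathsf{R}}
\nc{\repS}{\mathsf{S}}
\nc{\repU}{\mathsf{U}}
\nc{\repV}{\mathsf{V}}
\nc{\repW}{\mathsf{W}}
\nc{\repY}{\mathsf{Y}}
\nc{\cL}{\mathcal{L}}
\nc{\cS}{\mathcal{S}}
\nc{\cF}{\mathcal{F}}
\nc{\Fb}{\boldsymbol{F}}
\nc{\Fbb}{\bar{\boldsymbol{F}}}
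\nc{\id}{\mathbf{1}}
\nc{\Zbb}{\mathbb{Z}}
\nc{\Cbb}{\mathbb{C}}
\nc{\veps}{\varepsilon}
\nc{\nb}{\bar n}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the fusion rules\\[0.25cm]
in the periodic Temperley--Lieb algebra}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ikhlef and Morin-Duchesne defined a fusion of modules over the enlarged periodic Temperley--Lieb algebra using link states with two marked points. For $q$ not a root of unity, they found $\mathfrak{sl}(2)$-like rules for the products $\repW\times\repQ$ and $\repQ\times\repQ$, where $\repW$ is a standard module and $\repQ$ is the irreducible quotient of a reducible standard module without defects.\smallskip

We give a short proof of these rules, for all admissible system sizes. We show that fusing with $\repQ_{0,\veps q^m}$ amounts to adding $m-1$ strands above the diagrams and $m-1$ strands below them. The rule for $\repQ\times\repQ$ then reduces to the Clebsch--Gordan rule, and the rule for $\repW\times\repQ$ to the addition of a single strand. No null state is evaluated, and the product formulas conjectured in the original derivation are not needed.
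\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a two-dimensional loop model, an operator inserted in the bulk is described on the lattice by a module over the enlarged periodic Temperley--Lieb algebra $\eptl_N(\beta)$. The operator product expansion should then correspond to a fusion of these modules, and several definitions have been proposed \cite{GS16,GJS18,BSA18,IMD22}. This paper concerns the one given by Ikhlef and Morin-Duchesne in \cite{IMD24}. They fuse two standard modules $\repW_{k,x}$ and $\repW_{\ell,y}$ into a module $\repY_{k,\ell,x,y,[z,w]}$ spanned by link states with two marked points. To fuse with an irreducible quotient $\repQ=\repW/\repR$, they divide $\repY$ by the submodule obtained by gluing in the null states of $\repR$.\medskip

We first state their results. Throughout, $\beta=-q-q^{-1}$ with $q\in\Cbb^\times$ not a root of unity, the letters $\veps$ and $\eta$ denote signs, and $\repW_{-k,x}=\repW_{k,1/x}$. Given $N\ge1$ and $\gamma,w\in\Cbb^\times$, define the set
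\be\label{eq:S}
\cS=\big\{\repW_{r,t}\ \big|\ 0<r\le\tfrac N2,\ r\in\tfrac N2+\Zbb,\ t^{2r}=\gamma\big\}
\cup\big\{\repW_{0,w}\ \text{ if $N$ is even and $\gamma=1$}\big\}.
\ee
For the module $\repY_{k,\ell,x,y,[z,w]}(N)$ one takes $\gamma=z^{2(k-\ell)}$. We call $[z,w]$ \emph{generic} if the pair of central elements $(\Fb,\Fbb)$, see \eqref{eq:central}, has different eigenvalues on any two members of $\cS$. All the values called generic in \cite{IMD24} satisfy this condition.

\begin{Theorem}\label{thm}
Let $N=N_\pa+N_\pb$.
\begin{itemize}
\item[(a)] Let $\gamma=z^{2(k-\ell)}$. For generic $[z,w]$, the modules $\repS(N)$ with $\repS\in\cS$ are irreducible, and
\be\label{eq:WW}
\repY_{k,\ell,x,y,[z,w]}(N)\simeq\bigoplus_{\repS\in\cS}\repS(N).
\ee
\item[(b)] Let $m\in\Zbb_{\ge1}$, $N_\pa\ge2k$, $N_\pb\ge2m$ and $\gamma=z^{2k}$, and define the set
\be\label{eq:Fset}
\cF=\Big\{\repW_{k+i-j,\,-\veps xq^{i+j}}\ \Big|\ i,j\in\{-\tfrac{m-1}2,-\tfrac{m-3}2,\dots,\tfrac{m-1}2\}\Big\}.
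\ee
If $[z,w]$ is generic and $x$ is arbitrary, or if $x^2\notin q^{\Zbb}$ and $[z,w]$ is arbitrary, then
\be\label{eq:WQ}
\big(\repW_{k,x}(N_\pa)\times\repQ_{0,\veps q^m}(N_\pb)\big)_{[z,w]}\simeq\bigoplus_{\repS\in\cS\cap\cF}\repS(N).
\ee
For generic $[z,w]$, the fusion module with $\repR_{0,\veps q^m}(N_\pb)$ is the sum over $\cS\setminus\cF$.
\item[(c)] Let $k,\ell\in\Zbb_{\ge1}$, $N_\pa\ge2k$, $N_\pb\ge2\ell$ and $\veps_{\pa\pb}=-\veps_\pa\veps_\pb$. For all $[z,w]$,
\be\label{eq:QQ}
\big(\repQ_{0,\veps_\pa q^k}(N_\pa)\times\repQ_{0,\veps_\pb q^\ell}(N_\pb)\big)_{[z,w]}\simeq
\begin{cases}\repQ_{0,w}(N)& w^{\pm1}=\veps_{\pa\pb}q^m\text{ with }m\in I,\\ 0&\text{otherwise,}\end{cases}
\ee
where $I=\{|k-\ell|+1,|k-\ell|+3,\dots,k+\ell-1\}$.
\end{itemize}
\end{Theorem}

A fusion rule lists summands that occur for some $[z,w]$. For $k>0$, any $\repW_{r,t}\in\cF$ lies in $\cS$ if we choose $z^{2k}=t^{2r}$ and $w=t$. The theorem thus gives the two main rules of \cite{IMD24},
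\be
\repW_{k,x}\times\repQ_{0,\veps q^m}\to\cF\quad(x\text{ generic}),\qquad
\repQ_{0,\veps_\pa q^k}\times\repQ_{0,\veps_\pb q^\ell}\to\{\repQ_{0,\veps_{\pa\pb}q^m}\,|\,m\in I\}.
\ee
Formula \eqref{eq:WQ} also covers $k=0$ and its exceptional values of $x$, which are treated separately in \cite{IMD24}.\footnote{Two displays of \cite{IMD24} need a small correction. The set $\mathcal E_{r,n}$ in its Section 4.4 should carry the condition $p\equiv m-1-2t \bmod 2$, which is present in the product formula from which it is derived. The upper bound $k+\ell+1$ at the end of its Section 5.3 should be $k+\ell-1$, as in its introduction.}\medskip

The earlier derivations work directly with the null states. In \cite{IMD24}, a Jones--Wenzl projector on $2m$ strands is contracted around the two marked points, and the resulting recursions are studied in four regimes of $(k,m)$. The general case of (b) rests there on two conjectured product formulas (Conjectures 4.1 and 4.2) and on the independence of the system size (Claim 4.2), which is proved for $m=1$. Part (c) also uses the non-semisimple structure of $\repY_{0,0,x,y,[z,w]}$ at non-generic $w$. The same authors later defined fusion as a bifunctor on families of modules \cite{IMD25}, and we use that definition. With it, Ikhlef \cite{I26} has recently derived the product of any two quotient modules from their null-state relations, along with related results on standard modules.\medskip

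The proof given here replaces these calculations with one isomorphism, valid for any family $\repM$:
\be\label{eq:key}
\repM\times\repQ_{0,\veps q^m}\simeq\Theta^{-\veps}_{m-1,m-1}\,\repM .
\ee
On the right there is only one marked point. The operation $\Theta$ adds a \emph{cable} of $m-1$ strands running above the diagrams and $m-1$ strands running below them. Part (c) follows by merging two cables. Part (b) follows by adding the strands one at a time, and the largest calculation in it involves a $2\times2$ matrix. We take from the literature the structure of a single standard module \cite{GL98}, the classification of arcs on a pair of pants, and textbook properties of the Jones--Wenzl projectors. From \cite{IMD24,IMD25} we use only definitions.\medskip

The tools have a history of their own. Adding strands above or below a periodic system is the \emph{fusion quotient} of Bellet\^ete, Gainutdinov, Jacobsen, Saleur and Tavares \cite{BGJST}, who introduced it for topological defects and computed it on examples of standard modules. The principle behind \eqref{eq:key} is the monoidal correspondence between annular modules and the Drinfeld centre \cite{DGG,JY25}. Alqady \cite{A26} showed that the centre of the generic Temperley--Lieb category is generated by an upper strand, a lower strand and a sign. Our use of filtrations imitates the tensoring of Verma modules with finite-dimensional modules \cite[Sections 3.6--3.7]{H08}. The contribution of this paper is to combine these ideas into a direct proof of Theorem~\ref{thm}.\medskip

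Section~\ref{sec:background} fixes the notation and states the results that we quote. Section~\ref{sec:WW} defines the fusion modules and proves (a). Section~\ref{sec:cables} establishes \eqref{eq:key}. Parts (b) and (c) are proved in Sections~\ref{sec:WQ} and~\ref{sec:QQ}, and Section~\ref{sec:conclusion} has some closing remarks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic Temperley--Lieb diagrams and their modules}\label{sec:background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Diagrams and families}

Let $\cL(N,N')$ be the span of the non-crossing diagrams on an annulus with $N$ outer and $N'$ inner nodes, up to isotopy, with contractible loops replaced by $\beta$. A radial dashed line joins the two circles, and the nodes are numbered counter-clockwise from it. The product $\lambda\lambda'$ places $\lambda'$ inside $\lambda$, and $\eptl_N(\beta)=\cL(N,N)$. A \emph{family} $\repM$ is a sequence of vector spaces $\repM(N)$ with an associative and unital action $\cL(N,N')\otimes\repM(N')\to\repM(N)$ \cite{GL98,IMD25}. For example, the vacuum family $\repV$ is spanned by the non-crossing pairings on a disc with no marked point.

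The diagram $c_j$ joins the inner nodes $j$ and $j+1$, and $c_j^\dag$ joins the outer ones, with $j=0$ for the arc across the dashed line. Thus $e_j=c_j^\dag c_j$ and $c_jc_j^\dag=\beta\,\id$, where $\beta\ne0$. The rotation $\Omega$ joins each inner node $j+1$ to the outer node $j$. We write $f\in\cL(0,0)$ for the non-contractible loop.

\paragraph{Crossings.}
Fix $q^{1/2}$. A crossing of the strands $j$ and $j+1$ stands for $s\,\id+s^{-1}e_j$. Here $s=q^{1/2}$ if the strand from the inner node $j$ to the outer node $j+1$ is on top, and $s=q^{-1/2}$ otherwise. This is the Kauffman bracket, which is invariant under the second and third Reidemeister moves \cite{KL94}. The braid transfer matrices $\Fb$ and $\Fbb$ are the two diagrams made of $N$ radial strands and a non-contractible loop that passes over all of them, or under all of them. The elements $\Fb$, $\Fbb$ and $\Omega^N$ commute with all diagrams.

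\paragraph{Jones--Wenzl projectors.}
The projector $P_n$ is the idempotent on $n$ strands that is killed by $c_1,\dots,c_{n-1}$ and equals $\id$ plus a combination of non-empty words in $e_1,\dots,e_{n-1}$. We use three standard facts \cite{KL94,L97}.
\begin{itemize}
\item[(J1)] In the ordinary Temperley--Lieb category, $P_n\otimes P_{n'}\simeq\bigoplus_{p\in n*n'}P_p$, where $n*n'=\{|n-n'|,|n-n'|+2,\dots,n+n'\}$.
\item[(J2)] A small loop encircling the strands of $P_n$ can be replaced by the factor $-(q^{n+1}+q^{-n-1})$.
\item[(J3)] The space $(\id_N\otimes P_p)\repV(N+p)$ has dimension $\binom N{(N-p)/2}-\binom N{(N-p)/2-1}$, the number of pairings with no arc joining two of the last $p$ nodes.
\end{itemize}

\subsection{The standard modules}

Let $k\in\frac12\Zbb_{\ge0}$ and $x\in\Cbb^\times$. We call $u\in\repM(2k)$ a \emph{lowest vector of type $(k,x)$} if
\be\label{eq:lowest}
c_ju=0\ \text{ for all $j$},\quad\Omega u=xu\qquad(k>0),\qquad\qquad fu=(x+x^{-1})u\qquad(k=0).
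\ee
The standard family $\repW_{k,x}$ is generated by one vector subject to these relations. Any lowest vector of type $(k,x)$ in $\repM$ therefore defines a homomorphism $\repW_{k,x}\to\repM$. The module $\repW_{k,x}(N)$ has dimension $\binom N{N/2-k}$. Its basis is the set $\repB_k(N)$ of link states, namely the diagrams of $\cL(N,2k)$ with no loops in which each inner node is joined to an outer node by a defect that avoids the dashed line. On $\repW_{k,x}$, we have
\be\label{eq:central}
\Omega^N=x^{2k},\qquad \Fb=xq^k+x^{-1}q^{-k},\qquad \Fbb=xq^{-k}+x^{-1}q^k .
\ee
Indeed, it suffices to act on the generator, where for $k>0$ only two resolutions of the crossings survive. These formulas are invariant under $(k,x)\mapsto(-k,1/x)$.

We use the following results of Graham and Lehrer \cite{GL98}, for $q$ not a root of unity.
\begin{itemize}
\item[(G1)] For $N\ge2k$, the module $\repW_{k,x}(N)$ has a unique maximal submodule $\repR_{k,x}(N)$. The quotients $\repQ_{k,x}(N)$ are pairwise non-isomorphic, apart from the identification $\repW_{0,x}=\repW_{0,1/x}$.
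\item[(G2)] If $x=\veps q^{\pm m}$ with $m\in k+\Zbb_{\ge1}$, then $\repR_{k,x}$ is a subfamily isomorphic to $\repW_{m,\veps q^{\pm k}}$. Otherwise it is zero.
\end{itemize}

\subsection{Standard filtrations}

A \emph{standard filtration} of a family $\repM$ is a finite chain of subfamilies $0=\repM_0\subset\repM_1\subset\dots\subset\repM_d=\repM$ whose factors $\repM_i/\repM_{i-1}$ are standard families.

\begin{Proposition}\label{prop:filt}
Suppose that $\repM$ has a standard filtration.
\begin{itemize}
\item[(i)] The factors and their multiplicities do not depend on the filtration.
\item[(ii)] The filtration can be chosen so that the number of defects of $\repM_i/\repM_{i-1}$ weakly increases with $i$.
\item[(iii)] Every direct summand of $\repM$ has a standard filtration.
\end{itemize}
\end{Proposition}
\proof
Let $r$ be minimal with $\repM(2r)\ne0$, and let $u\in\repM(2r)$ be any eigenvector of $\Omega$, or of $f$ if $r=0$. It is a lowest vector of some type $(r,t)$, and generates a subfamily $\repU$. In a given filtration, let $\repM_i$ be the first term containing $u$. By the minimality of $r$, the factor $\repM_i/\repM_{i-1}$ has $2r$ defects and is generated by the image of $u$. The composite $\repW_{r,t}\to\repU\to\repM_i/\repM_{i-1}$ is thus an isomorphism. Hence $\repU\simeq\repW_{r,t}$ and $\repM_i=\repM_{i-1}\oplus\repU$, so $\repM/\repU$ has a standard filtration made of the remaining factors. The three statements follow by induction on $d$. For (iii), with $\repM=\repM'\oplus\repM''$, one chooses $u$ in $\repM'$ or in $\repM''$.
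\eproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section[The fusion modules of $\repW\times\repW$]{The fusion modules of $\boldsymbol{\repW\times\repW}$}\label{sec:WW}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definitions}

Consider a disc with two holes, $\pa$ on the right and $\pb$ on the left. Dashed lines $\pa\pc$ and $\pb\pc$ join them to a point $\pc$ at the bottom of the outer circle. On each circle, the nodes are numbered counter-clockwise from the dashed line. Following \cite{IMD25}, the product of two families has the spaces $(\repM\times\repM')(N)$ spanned by symbols $D(u,v)$. Here $D$ is a non-crossing diagram on this surface with $N$ outer nodes, and the vectors $u$ of $\repM$ and $v$ of $\repM'$ match the numbers of nodes on $\pa$ and $\pb$. The symbol is bilinear in $(u,v)$, contractible loops have weight $\beta$, and an annular diagram surrounding a hole may be removed from $D$ and applied to the vector in that hole.

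Let $J$ be the ideal of $\eptl_N(\beta)$ generated by $\Omega^N-\gamma$ and $\cL(N,0)(f-w-w^{-1})\cL(0,N)$. Because $\beta\neq0$, any family satisfies
\be\label{eq:J}
J\repM(N)=(\Omega^N-\gamma)\repM(N)+\cL(N,0)(f-w-w^{-1})\repM(0).
\ee
We write $\repM^{\gamma,w}(N)=\repM(N)/J\repM(N)$. If $\repM$ is $\repW_{r,t}$ or $\repQ_{r,t}$, then \eqref{eq:central} and \eqref{eq:J} give
\be\label{eq:select}
\repM^{\gamma,w}(N)=\begin{cases}\repM(N)&\repW_{r,t}\in\cS,\\0&\text{otherwise.}\end{cases}
\ee

In this notation, the module of \cite{IMD24} is
\be\label{eq:Y}
\repY_{k,\ell,x,y,[z,w]}(N)=(\repW_{k,x}\times\repW_{\ell,y})^{\gamma,w}(N),\qquad\gamma=z^{2(k-\ell)}.
\ee
Indeed, by \eqref{eq:lowest}, $\repW_{k,x}\times\repW_{\ell,y}$ is the span of the diagrams with $2k$ nodes on $\pa$ and $2\ell$ nodes on $\pb$, modulo three rules. An arc that has both ends on one hole and cuts off a disc gives zero. Rotating a hole by one step gives $x$ or $y$. A loop around a hole without nodes gives $x+x^{-1}$ or $y+y^{-1}$. The ideal $J$ adds the weight $w+w^{-1}$ for a loop around both holes, and the relation $\Omega^N=\gamma$. These are the rules of \cite[Section 3.2]{IMD24}. In that paper, the holes are drawn as points and the surviving arcs with both ends on holes are erased with unit weight. We keep these arcs in the picture, next to the segment from $\pa$ to $\pb$.

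The glued state $g(u,v)$ of two vectors on $N_\pa$ and $N_\pb$ nodes is $G(u,v)$, where $G$ joins the nodes of $\pa$ to the first $N_\pa$ outer nodes and those of $\pb$ to the last $N_\pb$, avoiding the dashed lines. As in \cite{IMD24}, $(\repW(N_\pa)\times\repR(N_\pb))_{[z,w]}$ is the $\eptl_N(\beta)$-submodule of $\repY(N)$ generated by $g(\repW(N_\pa),\repR(N_\pb))$, and similarly for $\repR\times\repW$. The fusion modules in Theorem~\ref{thm} are
\be\label{eq:defQ}
\begin{aligned}
(\repW\times\repQ)_{[z,w]}&=\repY\big/(\repW\times\repR)_{[z,w]},\\
(\repQ\times\repQ)_{[z,w]}&=\repY\big/\big[(\repW\times\repR)_{[z,w]}+(\repR\times\repW)_{[z,w]}\big].
\end{aligned}
\ee

\subsection{Basis and decomposition}

Call a diagram on the disc with two holes \emph{reduced} if it has no closed loop and no arc that cuts off a disc. We use Dehn's classification of curves on a pair of pants \cite[Section 1.2]{PH92}, in the following form. Every non-contractible simple loop is parallel to a boundary circle. Reduced diagrams exist for any three numbers of nodes with even sum. For fixed numbers of nodes, they are permuted freely and transitively by the group that has one factor $\Zbb$ of rotations for each circle carrying nodes.

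For each $r\ge0$ in $k+\ell+\Zbb$, choose a reduced diagram $d_r$ with $2r$ outer nodes, and with $2k$ and $2\ell$ nodes on the holes. It has one of three shapes.
\begin{itemize}
\item[(1)] For $r>k+\ell$, all the nodes of the holes are joined to the outer circle, and $r-k-\ell$ outer arcs separate $\pa$ from $\pb$.
\item[(2)] For $|k-\ell|<r\le k+\ell$, each outer node is joined to a hole, and both holes occur.
\item[(3)] For $r\le|k-\ell|$, all the outer nodes are joined to the same hole.
\end{itemize}
A diagram in which no arc cuts off a disc at a hole splits uniquely into three parts: a link state $\lambda\in\repB_r(N)$ recording the outer arcs that cut off discs, a reduced diagram, and loops parallel to the boundary circles. The rules at the holes remove the loops around them and leave one diagram in each orbit of their rotations. Hence $(\repW_{k,x}\times\repW_{\ell,y})(N)$ has the basis
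\be\label{eq:basis}
\lambda\,\Omega^jd_r\quad(0<r\le\tfrac N2,\ \lambda\in\repB_r(N),\ j\in\Zbb),\qquad\quad
\lambda\,f^jd_0\quad(\lambda\in\repB_0(N),\ j\ge0),
\ee
where the second kind occurs only for $N$ even.\medskip

\noindent{\scshape Proof of Theorem~\ref{thm}(a).}
We have $\Omega^N\lambda=\lambda\,\Omega^{2r}$. By \eqref{eq:J}, a basis of $\repY(N)$ therefore consists of the vectors $\lambda\,\Omega^jd_r$ with $0\le j<2r$, together with the vectors $\lambda\,d_0$ if $N$ is even and $\gamma=1$. These are the link states of \cite{IMD24}.

The action of a diagram never increases $r$, and it lowers $r$ whenever it joins two outer nodes of $d_r$. On the span of the vectors $\Omega^jd_r$, the rotation has the $2r$ distinct eigenvalues $t$ with $t^{2r}=\gamma$. The layer of index $r>0$ is thus $\bigoplus_t\repW_{r,t}(N)$, and the layer $r=0$, if present, is $\repW_{0,w}(N)$. So $\repY(N)$ is filtered by the members of $\cS$, each occurring once. For generic $[z,w]$, its decomposition into generalised eigenspaces of $(\Fb,\Fbb)$ is \eqref{eq:WW}.

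If some $\repS(N)$ were reducible, then by (G2) it would contain a standard module with more defects and with the same eigenvalues of $\Omega^N$, $\Fb$ and $\Fbb$. That module would belong to $\cS$, contrary to genericity.
\eproof

\subsection{Independence of the system sizes}

\begin{Proposition}\label{prop:glue}
For all the sizes allowed in Theorem~\ref{thm}, the fusion modules \eqref{eq:defQ} are equal to $(\repW\times\repQ)^{\gamma,w}(N)$ and $(\repQ\times\repQ)^{1,w}(N)$, respectively.
\end{Proposition}
\proof
By the definition of the product, $\repM\times(\repW/\repR)$ is the quotient of $\repM\times\repW$ by the image of $\repM\times\repR$, and likewise in the first factor. It remains to see that $(\repW\times\repR)(N)$ and $(\repR\times\repW)(N)$ are generated by the glued states of sizes $(N_\pa,N_\pb)$. By (G2), $\repR$ is a standard family with defects. It therefore suffices to prove this for $(\repW_{k,x}\times\repW_{\ell,y})(N)$, with $k+\ell>0$, $N_\pa\ge2k$ and $N_\pb\ge2\ell$.

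Glue the two link states all of whose arcs cross the dashed line. The result is reduced, so we may take it as $d_{N/2}$. Next, for $r\ge1$, we can join two adjacent outer nodes of $d_r$ and keep the diagram reduced. For shape (1), join a defect to a neighbouring separating arc. For shape (2), join a defect of $\pa$ to a defect of $\pb$. For shape (3), join the two defects that bound the sector containing the other hole. In each case $d_{r-1}\in\cL(2r-2,2r)\,d_r$. All the vectors \eqref{eq:basis} thus lie in $\cL(N,N)\,d_{N/2}$.
\eproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cables and quotient modules}\label{sec:cables}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Definition of the cables}

Let $n,\nb\in\Zbb_{\ge0}$, and put $\nu=n+\nb$ and $P=P_n\otimes P_{\nb}$. Given a diagram $\lambda\in\cL(N,N')$, draw $\nu$ extra radial strands beside the dashed line, after the last node. The first $n$ pass over $\lambda$ and the other $\nb$ pass under it. Include a factor $\eta$ for each intersection of $\lambda$ with the dashed line, and call the result $\widehat\lambda\in\cL(N+\nu,N'+\nu)$.

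By the Reidemeister moves, the map $\lambda\mapsto\widehat\lambda$ is well defined, and it clearly respects products. Any ordinary Temperley--Lieb diagram placed on the upper strands, or on the lower strands, slides past $\lambda$. For any family $\repM$, we thus obtain a new family
\be
(\Theta^\eta_{n,\nb}\repM)(N)=(\id_N\otimes P)\,\repM(N+\nu),\qquad\text{with $\lambda$ acting as $\widehat\lambda$.}
\ee
The functor $\Theta^\eta_{n,\nb}$ is exact, since $P$ is idempotent.

A crossing of an upper strand over a lower strand also slides past $\lambda$, by the third Reidemeister move. When two cables are added, we can use such crossings to bring the upper strands together and the lower strands together. Applying (J1) to each group gives
\be\label{eq:CG}
\Theta^\eta_{n,\nb}\,\Theta^{\eta'}_{n',\nb'}\repM\simeq\bigoplus_{p\in n*n'}\ \bigoplus_{\bar p\in\nb*\nb'}\Theta^{\eta\eta'}_{p,\bar p}\repM .
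\ee

\subsection{A cable on the vacuum}

\begin{Proposition}\label{prop:vacuum}
Let $r=\frac12|n-\nb|$ and $m=\frac12(n+\nb)+1$. Then $\Theta^\eta_{n,\nb}\repV\simeq\repQ_{r,t}$, where $t$ is one of the two numbers $-\eta q^{\pm m}$. In particular,
\be\label{eq:Qcable}
\repQ_{0,\veps q^m}\simeq\Theta^{-\veps}_{m-1,m-1}\repV .
\ee
\end{Proposition}
\proof
Write $\Theta=\Theta^\eta_{n,\nb}$. By (J1) and (J3), the dimension of $\Theta\repV(N)$ is a telescoping sum:
\be\label{eq:dim}
\dim\Theta\repV(N)=\binom N{N/2-r}-\binom N{N/2-m}.
\ee
It is zero for $N<2r$ and one for $N=2r$. So $\Theta\repV(2r)$ is spanned by a lowest vector, which defines a homomorphism $\phi:\repW_{r,t}\to\Theta\repV$ for some $t$.

To find $t$, act on $\Theta\repV(N)$ with the loop that passes over the $N$ radial strands. It lies under the upper cable and over everything else. The disc has no marked point, so the loop can be pulled across it until it just encircles the upper cable. By (J2), it acts as $-\eta(q^{n+1}+q^{-n-1})$. Likewise, the loop passing under the radial strands acts as $-\eta(q^{\nb+1}+q^{-\nb-1})$. Comparison with \eqref{eq:central} gives $tq^r=-\eta q^A$ and $tq^{-r}=-\eta q^B$, for integers with $\{|A|,|B|\}=\{n+1,\nb+1\}$. Since $A-B=|n-\nb|$, these integers have the same sign, and so $t=-\eta q^{\pm m}$.

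Because $c_jc_j^\dag=\beta\,\id$, the map $\phi$ is non-zero on $\repW_{r,t}(N)$ for every $N\in2r+2\Zbb_{\ge0}$. By (G1), its kernel is contained in $\repR_{r,t}(N)$. By (G2), the codimension of $\repR_{r,t}(N)$ is exactly \eqref{eq:dim}. Hence $\phi$ is surjective, with kernel $\repR_{r,t}$.
\eproof

\subsection{Fusion with a cable}

\begin{Proposition}\label{prop:key}
For every family $\repM$ and every $\Theta=\Theta^\eta_{n,\nb}$, we have $\repM\times\Theta\repV\simeq\Theta\repM$.
\end{Proposition}
\proof
Take a symbol $D(u,v)$ with $u\in\repM(N_\pa)$ and $v\in\Theta\repV(N_\pb)\subseteq\repV(N_\pb+\nu)$. Lay the cable along the dashed line $\pb\pc$, with its upper strands over $D$ and its lower strands under $D$. Include a factor $\eta$ for each intersection of $D$ with $\pb\pc$, and fill the hole $\pb$ with the disc diagram $v$. This gives an element of $\cL(N+\nu,N_\pa)$. Apply it to $u$ and call the result $\Phi(D(u,v))$. It lies in $\Theta\repM(N)$, because the projector $P$ in $v$ slides along the cable to the outer circle.

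An annular diagram around $\pa$ does not meet the cable. An annular diagram $\lambda$ around $\pb$, or along the outer circle, is turned into $\widehat\lambda$. So $\Phi$ respects the defining relations of the product, and it is a homomorphism $\repM\times\Theta\repV\to\Theta\repM$.

To construct the inverse, let $\xi\in\Theta\repV(\nu)\subseteq\repV(2\nu)$ be the nested pairing $i\leftrightarrow2\nu+1-i$, with $P$ applied to its last $\nu$ nodes. Let $E$ be the diagram with $N+\nu$ nodes on $\pa$ that joins the first $N$ of them to the outer circle and the last $\nu$ to $\pb$, avoiding the dashed lines. For $u\in\repM(N+\nu)$, set $\Psi(u)=E(u,\xi)$. Then
\be\label{eq:PhiPsi}
\Phi\Psi(u)=(\id_N\otimes P)u,\qquad\Psi(u)=\Psi\big((\id_N\otimes P)u\big).
\ee
The first identity comes from straightening the $\nu$ strands. For the second, write $P=P^2$ in $\xi$ and slide one copy along these strands into $\pa$.

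We now show that every symbol $D(u,v)$ lies in the image of $\Psi$.
\begin{enumerate}
\item Push the strands of $D$ that cross $\pb\pc$ along this line into a collar of $\pb$, and absorb the collar into $v$. We may thus assume that $D$ avoids $\pb\pc$.
\item Bending the last $\nu$ ends of $v$ to the inner circle gives $v=\widehat\lambda\,\xi$, where $\lambda$ is a combination of diagrams that avoid the dashed line. Move $\lambda$ into $D$. We may thus also assume that $v=\xi$.
\item Cut the surface along $\pb\pc$. The hole $\pb$ becomes part of the outer boundary, and $D$ becomes an annular diagram $\mu$ around $\pa$, with $N+\nu$ outer nodes. In other words, $D$ is $E$ with $\mu$ inserted at $\pa$, so $D(u,\xi)=\Psi(\mu u)$.
\end{enumerate}
By \eqref{eq:PhiPsi}, the restriction of $\Psi$ to $\Theta\repM(N)$ is then surjective and has the left inverse $\Phi$. Both maps are therefore bijective.
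\eproof

Together with \eqref{eq:Qcable}, this proves \eqref{eq:key}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section[The fusion modules of $\repW\times\repQ$]{The fusion modules of $\boldsymbol{\repW\times\repQ}$}\label{sec:WQ}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{A single strand}

\begin{Proposition}\label{prop:one}
Let $(\Theta,s)$ be $(\Theta^+_{1,0},q^{1/2})$ or $(\Theta^+_{0,1},q^{-1/2})$. For all $k\in\frac12\Zbb$ and $x\in\Cbb^\times$, the family $\Theta\repW_{k,x}$ has a standard filtration with the two factors $\repW_{k-1/2,\,xs}$ and $\repW_{k+1/2,\,x/s}$.
\end{Proposition}
\proof
The statement is invariant under $(k,x)\mapsto(-k,1/x)$, so let $k\ge0$. We have $\Theta\repW_{k,x}(N)=\repW_{k,x}(N+1)$. The rotation has one crossing with the extra strand, and acts as
\be\label{eq:Omegahat}
\widehat\Omega=(s\,\id+s^{-1}e_N)\,\Omega .
\ee

Let $u$ be the generator of $\repW_{k,x}$, and put $v=c^\dag_{2k+1}u\in\Theta\repW_{k,x}(2k+1)$. This vector generates $\Theta\repW_{k,x}$. Indeed, given a diagram $\lambda\in\cL(N+1,2k)$, drag its last outer end to the inner circle, beside the dashed line and at the height of the extra strand. This gives $\mu\in\cL(N,2k+1)$. In $\widehat\mu\,v$, the dragged strand and the extra strand form a zigzag, and straightening it yields $\widehat\mu\,v=\lambda u$.

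Suppose that $k>0$. Then $u$ spans $\Theta\repW_{k,x}(2k-1)$, and it is a lowest vector of type $(k-\frac12,xs)$. For $k\ge1$, this follows from \eqref{eq:Omegahat}, as $e_Nu=0$. For $k=\frac12$, it follows because $f=c_1\Omega c_1^\dag$ acts as $c_1(s\,\id+s^{-1}e_2)\Omega c_1^\dag=s\,\Omega+s^{-1}\Omega^{-1}$. Let $\repU\subseteq\Theta\repW_{k,x}$ be the subfamily generated by $u$. Since $\Omega v=x\,c_{2k}^\dag u$, we have
\be
\widehat\Omega\,v=xs\,c_{2k}^\dag u+xs^{-1}v\equiv xs^{-1}v\mod\repU .
\ee
The quotient by $\repU$ vanishes for $N<2k+1$, so it is generated by a lowest vector of type $(k+\frac12,x/s)$.

Suppose that $k=0$. In the basis $(v,\Omega v)$ of $\Theta\repW_{0,x}(1)$, we have
\be
\widehat\Omega=\begin{pmatrix}s^{-1}(x+x^{-1})&-s^{-3}\\ s&0\end{pmatrix},
\ee
with the eigenvalues $1/(xs)$ and $x/s$. Let $\repU$ be generated by an eigenvector for the first one, and recall that $\repW_{1/2,1/(xs)}=\repW_{-1/2,xs}$.

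In both cases, $\repU$ is a quotient of $\repW_{k-1/2,xs}$, and $\Theta\repW_{k,x}/\repU$ is a quotient of $\repW_{k+1/2,x/s}$. By Pascal's rule, the dimensions of these two standard modules at size $N$ add up to $\dim\repW_{k,x}(N+1)$. Both quotient maps are thus isomorphisms.
\eproof

\subsection{The general case}

\begin{Proposition}\label{prop:WQ}
For all $k$ and $x$, the family $\repW_{k,x}\times\repQ_{0,\veps q^m}$ has a standard filtration with one factor $\repW_{k+i-j,\,-\veps xq^{i+j}}$ for each of the $m^2$ pairs $(i,j)$ in \eqref{eq:Fset}.
\end{Proposition}
\proof
We show by induction on $n$ that $\Theta^+_{n,0}\repW_{k,x}$ has a standard filtration with the factors $\repW_{k-j,xq^j}$, for $j=-\frac n2,-\frac n2+1,\dots,\frac n2$. This is clear for $n=0$, and it is Proposition~\ref{prop:one} for $n=1$. By \eqref{eq:CG},
\be
\Theta^+_{1,0}\Theta^+_{n,0}\repW_{k,x}\simeq\Theta^+_{n+1,0}\repW_{k,x}\oplus\Theta^+_{n-1,0}\repW_{k,x}.
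\ee
By exactness and Proposition~\ref{prop:one}, the left side has a standard filtration in which each label $j$ is replaced by the two labels $j\pm\frac12$. By Proposition~\ref{prop:filt}(iii) and (i), the first summand on the right has a standard filtration, and its labels are found by removing those of the second summand. This completes the induction.

In the same way, $\Theta^+_{0,n}\repW_{k,x}$ has the factors $\repW_{k+i,xq^i}$, for $i=-\frac n2,\dots,\frac n2$. Moreover, $\Theta^\eta_{0,0}\repW_{k,x}\simeq\repW_{k,\eta x}$, because $\Omega$ and $f$ cross the dashed line once. The result follows from \eqref{eq:key} and from $\Theta^\eta_{n,n}\simeq\Theta^\eta_{0,0}\Theta^+_{0,n}\Theta^+_{n,0}$, with $n=m-1$ and $\eta=-\veps$.
\eproof

\noindent{\scshape Proof of Theorem~\ref{thm}(b).}
Put $\repM=\repW_{k,x}\times\repQ_{0,\veps q^m}$. By Proposition~\ref{prop:glue}, the fusion module is $\repM^{\gamma,w}(N)$.

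Suppose first that $x^2\notin q^\Zbb$. On the factor $(i,j)$, the elements $\Fb$ and $\Fbb$ act as $-\veps(X+X^{-1})$, with $X=xq^{k+2i}$ and $X=xq^{-k+2j}$ respectively. These $m^2$ pairs of eigenvalues are distinct. So $\repM$ is the direct sum of the members of $\cF$, which are irreducible by (G2), and \eqref{eq:select} gives \eqref{eq:WQ}.

Suppose now that $[z,w]$ is generic. The fusion module is a quotient of $\repY(N)$. By (a), it is a sum of some of the irreducible modules $\repS(N)$ with $\repS\in\cS$, each taken once. Since $J$ kills $\repS(N)$, this module occurs if and only if it is a quotient of $\repM(N)$.

If $\repS(N)$ is a quotient of $\repM(N)$, then it is a quotient of one of the standard factors. By (G1), that factor is $\repS$, and so $\repS\in\cF$.

Conversely, let $\repS\in\cS\cap\cF$. Order the filtration as in Proposition~\ref{prop:filt}(ii), and let $\repM_p/\repM_{p-1}$ be the last factor equal to $\repS$. No later factor has the same eigenvalues of $(\Omega^N,\Fb,\Fbb)$ as $\repS$. Indeed, if such a factor had defects, it would lie in $\cS$ and equal $\repS$ by genericity. If it had none, then neither would $\repS$, and the two would be equal by \eqref{eq:central}. The joint generalised eigenspace of $\repM(N)$ for these eigenvalues therefore lies in $\repM_p(N)$ and maps onto $\repS(N)$. It is a direct summand of $\repM(N)$, so $\repS(N)$ is a quotient of $\repM(N)$.

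This proves \eqref{eq:WQ}. The statement on $\repW\times\repR$ follows from \eqref{eq:WW} and \eqref{eq:defQ}.
\eproof

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section[The fusion modules of $\repQ\times\repQ$]{The fusion modules of $\boldsymbol{\repQ\times\repQ}$}\label{sec:QQ}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\noindent{\scshape Proof of Theorem~\ref{thm}(c).}
By \eqref{eq:key}, \eqref{eq:Qcable} and \eqref{eq:CG},
\be\label{eq:QQfull}
\repQ_{0,\veps_\pa q^k}\times\repQ_{0,\veps_\pb q^\ell}
\simeq\Theta^{-\veps_\pb}_{\ell-1,\ell-1}\,\Theta^{-\veps_\pa}_{k-1,k-1}\repV
\simeq\bigoplus_{m,\bar m\in I}\Theta^{-\veps_{\pa\pb}}_{m-1,\bar m-1}\repV .
\ee
By Proposition~\ref{prop:vacuum}, the summand $(m,\bar m)$ is $\repQ_{r,t}$ with $2r=|m-\bar m|$ and $t=\veps_{\pa\pb}q^{\pm(m+\bar m)/2}$. By Proposition~\ref{prop:glue}, the fusion module is obtained by applying \eqref{eq:select} to each summand, with $\gamma=1$. If $m\ne\bar m$, then $t^{2r}\ne1$ because $q$ is not a root of unity, and the summand disappears. If $m=\bar m$, the summand is $\repQ_{0,\veps_{\pa\pb}q^m}$, and it survives exactly when $w^{\pm1}=\veps_{\pa\pb}q^m$. This holds for at most one $m\in I$, which proves \eqref{eq:QQ}.
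\eproof

\paragraph{Quotient modules with defects.}
Exchanging $n$ and $\nb$ in Proposition~\ref{prop:vacuum} exchanges the eigenvalues of $\Fb$ and $\Fbb$, and hence the two values of $t$. The irreducible quotient of every reducible standard family is thus of the form $\Theta^\eta_{n,\nb}\repV$. Proposition~\ref{prop:key} and \eqref{eq:CG} give the product of any two of them:
\be
\Theta^{\eta'}_{n',\nb'}\repV\times\Theta^\eta_{n,\nb}\repV\simeq\bigoplus_{p\in n*n'}\ \bigoplus_{\bar p\in\nb*\nb'}\Theta^{\eta\eta'}_{p,\bar p}\repV .
\ee
For $\eta=\eta'=1$, this is the double $\mathfrak{sl}(2)$ rule obtained in \cite{I26}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have derived the decompositions of $\repW\times\repW$, $\repW\times\repR$, $\repW\times\repQ$ and $\repQ\times\repQ$ stated in Theorem~\ref{thm} without the conjectures of \cite{IMD24}. The argument also explains the form of the rules. The two indices $j$ and $i$ in \eqref{eq:Fset} come from the upper and lower halves of the cable. The product $\repQ\times\repQ$ contains one Clebsch--Gordan sum for each half, and the relation $\Omega^N=1$ selects the diagonal terms.\medskip

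The proof avoids the conjectured product formulas and the structure of $\repY$ at non-generic $[z,w]$, and it does not establish either. It also leaves open the splitting of $(\repW\times\repQ)_{[z,w]}$ when $[z,w]$ is non-generic and $x^2\in q^\Zbb$ at the same time, a case outside the standing assumption of \cite[Section 4]{IMD24}. Propositions~\ref{prop:glue} and~\ref{prop:WQ} still hold there, and what remains is to determine the extensions between the standard factors.

\begin{thebibliography}{99}

\bibitem{GS16} A.M.~Gainutdinov and H.~Saleur, \emph{Fusion and braiding in finite and affine Temperley--Lieb categories}, arXiv:1606.04530.

\bibitem{GJS18} A.M.~Gainutdinov, J.L.~Jacobsen and H.~Saleur, \emph{A fusion for the periodic Temperley--Lieb algebra and its continuum limit}, arXiv:1712.07076.

\bibitem{BSA18} J.~Bellet\^ete and Y.~Saint-Aubin, \emph{On the computation of fusion over the affine Temperley--Lieb algebra}, arXiv:1802.03575.

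\bibitem{IMD22} Y.~Ikhlef and A.~Morin-Duchesne, \emph{Fusion in the periodic Temperley--Lieb algebra and connectivity operators of loop models}, arXiv:2105.10240.

\bibitem{IMD24} Y.~Ikhlef and A.~Morin-Duchesne, \emph{Fusion of irreducible modules in the periodic Temperley--Lieb algebra}, arXiv:2312.14837.

\bibitem{IMD25} Y.~Ikhlef and A.~Morin-Duchesne, \emph{Fusion in the periodic Temperley--Lieb algebra: general definition of a bifunctor}, arXiv:2509.11756.

\bibitem{I26} Y.~Ikhlef, \emph{On a class of affine Temperley--Lieb modules}, arXiv:2611.28389.

\bibitem{GL98} J.J.~Graham and G.I.~Lehrer, \emph{The representation theory of affine Temperley--Lieb algebras}, Enseign.\ Math.\ 44 (1998) 173--218.

\bibitem{BGJST} J.~Bellet\^ete, A.M.~Gainutdinov, J.L.~Jacobsen, H.~Saleur and T.S.~Tavares, \emph{Topological defects in lattice models and affine Temperley--Lieb algebra}, arXiv:1811.02551.

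\bibitem{DGG} P.~Das, S.K.~Ghosh and V.P.~Gupta, \emph{Affine modules and the Drinfeld center}, arXiv:1010.0460.

\bibitem{JY25} D.~Jaklitsch and M.~Yamashita, \emph{The braided monoidal structure of tube algebra representations}, arXiv:2511.08482.

\bibitem{A26} M.~Alqady, \emph{The Drinfeld center of the generic Temperley--Lieb category}, arXiv:2603.28970.

\bibitem{H08} J.E.~Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$}, American Mathematical Society, 2008.

\bibitem{KL94} L.H.~Kauffman and S.L.~Lins, \emph{Temperley--Lieb Recoupling Theory and Invariants of 3-Manifolds}, Princeton University Press, 1994.

\bibitem{L97} W.B.R.~Lickorish, \emph{An Introduction to Knot Theory}, Springer, 1997.

\bibitem{PH92} R.C.~Penner with J.L.~Harer, \emph{Combinatorics of Train Tracks}, Princeton University Press, 1992.

\end{thebibliography}

\end{document}
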